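\documentclass[10pt,a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{para}\textbf{\thepara.}\ }
\newtheorem{Theorem}[para]{Theorem}
\newtheorem{Lemma}[para]{Lemma}
\let\ot\otimes
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Tor}{Tor}

\title{Derivations of free algebras with non-free constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Lane \cite{Lane} and Kharchenko \cite{Kh1} proved that the invariants of a
group of linear automorphisms of a free associative algebra form a free
algebra. The same was shown for the constants of linear derivations by Jooste
\cite{Jooste} and Kharchenko \cite{Kh2}, and for homogeneous actions of Hopf
algebras by Ferreira, Murakami and Paques \cite{FMP}. It is an old question,
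which as far as we know goes back to Bergman and Lewin, whether the kernel of
an \emph{arbitrary} derivation of a free algebra of characteristic zero is
free; see \cite{Cohn,Ferreira,Jooste} for background. The answer is yes for
inner derivations, by Bergman's centralizer theorem \cite{Bergman1}, and for
locally nilpotent derivations in rank two, by a theorem of Drensky and
Makar-Limanov \cite{DML}. We show here that in general it is no, in every rank
from three on. The derivation of $k\langle x,y,z\rangle$ given by
  \[
  Dx=1+y,\qquad Dy=y^2+y^3,\qquad Dz=-(y+y^2)z-z(y+y^2)
  \]
has as its kernel the subalgebra generated by
  \[
  yzy,\qquad (1+xy)zy,\qquad yz(1+yx),\qquad (1+xy)z(1+yx),
  \]
and this subalgebra has infinite global dimension, whereas a free algebra has
global dimension at most one. We do not decide the case of rank two.

The derivation kills the rational function $x+y^{-1}$, whose pole can be
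cancelled either from the left or from the right. The two ways of doing so give
$(1+yx)y=y(1+xy)$, one of Cohn's continuant identities \cite{Cohn}, and this
becomes a relation between polynomial constants. We carry out the construction
for any finite quiver and compute the kernel exactly. It is one of the universal
matrix algebras of Bergman \cite{Bergman2}, and every global dimension, finite
or not, is obtained in this way. A variant has a kernel which is hereditary but
has a non-free projective module. The nearest negative result that we have found
in the literature concerns skew fields: Derksen and Vol\v ci\v c \cite{DV} give
a non-linear involution of a free skew field whose fixed subfield is not free.
Our proofs do not depend on it.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and the main theorem}

\para We fix a field $k$ of characteristic zero. Algebras are associative and
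unital, and derivations are $k$-linear. The kernel of a derivation $D:A\to A$ is
a subalgebra $A^D$, the \emph{algebra of constants} of $D$.

\para\label{facts} Two standard facts will be used. First, over a free algebra
every submodule of a free module is free, and the rank of a free module is well
defined \cite{Cohn}; in particular, the global dimension is at most one. Second,
if $B=\bigoplus_{n\geq0}B_n$ is a graded algebra with $B_0=k$, then its left and
right global dimensions both equal the projective dimension of the module
$k=B/B_+$, where $B_+=\bigoplus_{n>0}B_n$; see \cite{Berger}.

\para Let $Q$ be a finite quiver, in which loops and multiple arrows are
allowed. An arrow $f$ \emph{follows} an arrow $e$ if $f$ starts at the vertex
where $e$ ends. A \emph{path of length} $n\geq1$ is a sequence of $n$ arrows,
not necessarily distinct, each of which follows the preceding one; the vertices
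count as paths of length zero.

Let $A_Q$ be the free algebra with two generators $x_i$, $y_i$ for each vertex
$i$ and one generator $z_e$ for each arrow $e:i\to j$. We define a derivation
$D$ of $A_Q$ by
  \begin{equation}\label{D}
  Dx_i=1+y_i,\qquad Dy_i=y_i^2+y_i^3,\qquad
  Dz_e=-(y_i+y_i^2)z_e-z_e(y_j+y_j^2).
  \end{equation}

\para To each vertex $i$ we attach a row and a column,
  \[
  a_i=\begin{pmatrix}-y_i&1+y_ix_i\end{pmatrix},\qquad
  b_i=\begin{pmatrix}1+x_iy_i\\ y_i\end{pmatrix},
  \]
and to each arrow $e:i\to j$ the $2\times2$ matrix $N_e=b_iz_ea_j$. As
$a_jb_j=0$, we have $N_eN_f=0$ whenever $f$ follows~$e$.

Let $C_Q$ be the algebra which is universal for these relations. It has four
generators for each arrow $e$, arranged in a $2\times2$ matrix $X_e$, and its
defining relations are the entries of the equations $X_eX_f=0$, for $f$
following $e$.

\begin{Theorem}\label{main}
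The assignment $X_e\mapsto N_e$ defines an isomorphism of $C_Q$ onto the algebra
of constants $A_Q^D$. The left and right global dimensions of this algebra are
equal to the supremum of the lengths of the paths in $Q$, and it is free if and
only if $Q$ has no path of length two.

Moreover, every free algebra of rank at least three has a derivation whose
algebra of constants is generated by four elements and has infinite global
dimension.
\end{Theorem}

From now on we write $A=A_Q$ and $B=A_Q^D$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generators}

\para We first find the constants after inverting the $y_i$, where a change of
variables simplifies $D$, and then determine which of them lie in $A$.

Let $L$ be the free product of the free algebra on the $x_i$ and the $z_e$ with
the algebras $k[y_i,y_i^{-1}]$. The reduced monomials in the $x_i$, $z_e$ and
$y_i^{\pm1}$ are a basis of $L$, and those without negative exponents are a
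basis of $A$. The derivation $D$ extends to $L$, with
$D(y_i^{-1})=-y_i^{-1}(Dy_i)y_i^{-1}=-1-y_i$.

\para For each vertex $i$ and each arrow $e:i\to j$ put
  \[
  s_i=x_i+y_i^{-1},\qquad c_e=y_iz_ey_j.
  \]
Then $Ds_i=0$, and
  \[
  Dc_e=(y_i^2+y_i^3)z_ey_j+y_i(Dz_e)y_j+y_iz_e(y_j^2+y_j^3)=0.
  \]
The substitution $x_i\mapsto s_i$, $z_e\mapsto c_e$, $y_i\mapsto y_i$ is an
automorphism of $L$; its inverse sends $x_i$ to $x_i-y_i^{-1}$ and $z_e$ to
$y_i^{-1}z_ey_j^{-1}$. Hence the $s_i$ and the $c_e$ freely generate a
subalgebra $P$, and $L$ is the free product of $P$ with the algebras
$k[y_i,y_i^{-1}]$.

\begin{Lemma}\label{inj}
Let $V$ and $W$ be vector spaces, each with a linear operator written $D$.
\begin{enumerate}
\item[\textup{(i)}] If $V$ has no non-zero finite-dimensional $D$-stable
subspace, then $D\ot1+1\ot D$ is injective on $V\ot W$.
\item[\textup{(ii)}] The hypothesis of \textup{(i)} holds for
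$V=(1+y)k[y,y^{-1}]$ and $D=(y^2+y^3)\,d/dy$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $\sum_{r=1}^m v_r\ot w_r$ be in the kernel, with the $w_r$ linearly
independent, and choose linear forms $\phi_l$ on $W$ with
$\phi_l(w_r)=\delta_{lr}$. Applying $1\ot\phi_l$ to
$\sum_r(Dv_r\ot w_r+v_r\ot Dw_r)=0$ gives
  \[
  Dv_l=-\sum_r\phi_l(Dw_r)\,v_r.
  \]
The span of the $v_r$ is therefore stable, so it is zero.

(ii) We have $Dy^n=n(y^{n+1}+y^{n+2})$ for all $n\in\mathbb Z$, and $D$ maps
$k[y,y^{-1}]$ into $V$. Suppose that $V'\subset V$ is finite-dimensional, stable
and non-zero. If the highest exponent of a Laurent polynomial is positive, then
$D$ raises it by two; hence $V'\subset k[y^{-1}]$. Take a non-zero $v\in V'$
whose degree $n$ in $y^{-1}$ is as small as possible. Since $v$ vanishes at
$y=-1$, we have $n\geq1$. Then $Dv$ is non-zero and its lowest exponent is
$1-n$. As it belongs to $V'$, this contradicts the choice of $v$.
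\end{proof}

\para\label{LD} We claim that $L^D=P$. Write $P=k\oplus P_+$, where $P_+$ is
spanned by the non-empty words in the $s_i$ and the $c_e$, and
$k[y_i,y_i^{-1}]=k\oplus J_i$, where $J_i$ is the ideal generated by $1+y_i$.
By the usual description of a free product, multiplication identifies $L$ with
the direct sum of $k$ and the spaces
  \[
  H_1\ot\cdots\ot H_m,\qquad m\geq1,
  \]
in which each $H_r$ is $P_+$ or one of the $J_i$, and adjacent factors are
different. The factors are stable under $D$, so each summand is stable too, and
$D$ acts on it by the Leibniz rule. By Lemma~\ref{inj}, $D$ is injective on
every summand which has some $J_i$ as a factor. The only other summands are $k$
and $P_+$, where $D$ vanishes. This proves the claim, and shows that
  \begin{equation}\label{cap}
  B=A\cap P.
  \end{equation}

\para For an arrow $e:i\to j$ and $p,q\in\{0,1\}$, put
$g^e_{pq}=s_i^pc_es_j^q$. Since $s_iy_i=1+x_iy_i$ and $y_js_j=1+y_jx_j$, we have
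  \begin{equation}\label{N}
  N_e=\begin{pmatrix}s_i\\1\end{pmatrix}c_e\begin{pmatrix}-1&s_j\end{pmatrix}
     =\begin{pmatrix}-g^e_{10}&g^e_{11}\\-g^e_{00}&g^e_{01}\end{pmatrix}.
  \end{equation}
Thus the $g^e_{pq}$ belong to $A\cap P$. Let $\M$ be the submonoid which they
generate in the free monoid on the $s_i$ and the $c_e$.

\begin{Lemma}\label{basis}
The words of $\M$ form a basis of $B$.
\end{Lemma}

\begin{proof}
They lie in $B$ and are linearly independent, so we need only show that they
span. Let $\pi$ be the endomorphism of $L$ which sends each $x_i$ to $0$ and
fixes the $y_i$ and the $z_e$. It maps $A$ into itself. Any word in the
generators of $P$ has the form
  \begin{equation}\label{word}
  w=w_0c_{e_1}w_1\cdots c_{e_n}w_n,
  \end{equation}
with arrows $e_r:i_r\to j_r$ and words $w_r$ in the $s_i$ alone. Let $\bar w_r$
be the result of replacing each $s_i$ by $y_i^{-1}$ in $w_r$. If $n=0$, then
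$\pi(w)=\bar w_0$, and otherwise
  \[
  \pi(w)=(\bar w_0y_{i_1})\,z_{e_1}\,(y_{j_1}\bar w_1y_{i_2})\,z_{e_2}\cdots
         z_{e_n}\,(y_{j_n}\bar w_n).
  \]
So $\pi(w)$ is a single monomial of $L$. It determines the arrows $e_r$ and the
elements of the free group on the $y_i$ which appear in parentheses, and hence
it determines $w$.

Now let $w$ occur with a non-zero coefficient in an element of $A\cap P$. By
what we have just seen, $\pi(w)$ is not cancelled by the image of another word,
so its reduced form has no negative exponents. If $n=0$, this forces $w=1$. If
$n\geq1$, each letter of each $\bar w_r$ has to cancel against one of the at
most two positive letters in the same parenthesis, so that
  \[
  w_0\in\{1,s_{i_1}\},\qquad
  w_r\in\{1,s_{j_r}\}\cdot\{1,s_{i_{r+1}}\}\ \text{ for $0<r<n$},\qquad
  w_n\in\{1,s_{j_n}\}.
  \]
This says that $w\in\M$, and we conclude by \eqref{cap}.
\end{proof}

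%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Relations}

\para\label{normal} By Lemma~\ref{basis}, the morphism $C_Q\to B$ given by
$X_e\mapsto N_e$ is surjective. To see that it is injective, name the generators
of $C_Q$ as in \eqref{N}:
  \[
  X_e=\begin{pmatrix}-G^e_{10}&G^e_{11}\\-G^e_{00}&G^e_{01}\end{pmatrix}.
  \]
The defining relations then read
  \begin{equation}\label{rel}
  G^e_{p1}G^f_{0q}=G^e_{p0}G^f_{1q}\qquad
  \text{for $f$ following $e$ and $p,q\in\{0,1\}$.}
  \end{equation}
Call a monomial in the $G^e_{pq}$ \emph{normal} if no left hand side of
\eqref{rel} occurs in it. Replacing a left hand side by the corresponding right
hand side lowers the number of letters whose second index is $1$. Consequently
the normal monomials span $C_Q$.

The image of $G^{e_1}_{p_1q_1}\cdots G^{e_n}_{p_nq_n}$ is the word \eqref{word}
with
  \[
  w_0=s_{i_1}^{p_1},\qquad
  w_r=s_{j_r}^{q_r}s_{i_{r+1}}^{p_{r+1}}\ \text{ for $0<r<n$},\qquad
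  w_n=s_{j_n}^{q_n}.
  \]
This word determines the arrows and the indices $p_1$ and $q_n$. It also
determines each pair $(q_r,p_{r+1})$, unless $j_r=i_{r+1}$ and $w_r=s_{j_r}$. In
that case the pair is $(1,0)$ or $(0,1)$, and normality excludes the first
possibility. Distinct normal monomials therefore go to distinct words of $\M$,
and $C_Q\to B$ is an isomorphism.

\para We next resolve the right $B$-module $k$. Grade $B$ by the degree in the
$z_e$, so that $B_0=k$ and the $g^e_{pq}$ have degree one. For $e:i\to j$, let
$T_e=c_eB+c_es_jB$; this right ideal is spanned by the words of $\M$ which begin
with $c_e$. Every non-empty word of $\M$ begins with $c_e$ or with $s_ic_e$ for
a unique arrow $e:i\to j$, and left multiplication by $s_i$ is a bijection from
the words of the first kind to those of the second. Hence
  \begin{equation}\label{plus}
  B_+=\bigoplus_{e:i\to j}(T_e\oplus s_iT_e)\cong\bigoplus_e T_e^{\oplus2}.
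  \end{equation}

\begin{Lemma}\label{syz}
For each arrow $e:i\to j$ there is an exact sequence of right $B$-modules
  \[
  0\longrightarrow\bigoplus_{f\text{ following }e}T_f
   \longrightarrow B\oplus B\longrightarrow T_e\longrightarrow0,
  \]
with maps $v\mapsto(s_jv,v)$ and $(u,v)\mapsto-c_eu+c_es_jv$.
\end{Lemma}

\begin{proof}
The second map is onto by definition. Since $P$ has no zero divisors, its kernel
consists of the pairs $(s_jv,v)$ such that both $v$ and $s_jv$ lie in $B$. By
Lemma~\ref{basis}, these $v$ are the linear combinations of the words $w\in\M$
with $s_jw\in\M$. A word of $\M$ beginning with $s_j$ must continue with a
letter $c_f$, where $f$ starts at $j$. So the words $w$ in question are exactly
those of $\M$ which begin with such a $c_f$.
\end{proof}

\para Starting from $0\to B_+\to B\to k\to0$ and \eqref{plus}, and splicing the
sequences of Lemma~\ref{syz}, we obtain a free resolution of $k$. Its term in
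degree $n\geq1$ has two copies of $B\oplus B$ for each path of length $n$. The
matrices of the differentials have their entries in $B_+$, so that
  \begin{equation}\label{tor}
  \dim_k\Tor^B_n(k,k)=4\cdot\#\{\text{paths of length $n$ in $Q$}\}
  \qquad\text{for $n\geq1$.}
  \end{equation}
The projective dimension of $k$ is thus the supremum of the lengths of the
paths, and by \ref{facts} so are both global dimensions of $B$. If there is a
path of length two, then $\Tor_2^B(k,k)\neq0$ and $B$ is not free. If there is
none, then $C_Q$ has no relations and is free.

\para Let $Q$ have one vertex and one loop. Then $A=k\langle x,y,z\rangle$, the
derivation is the one displayed in the introduction, and $B$ is the algebra
generated by the entries of a universal $2\times2$ matrix of square zero. There
are paths of all lengths, so its global dimension is infinite.

For a larger rank, adjoin any set of new free variables $t$, and put $Dt=t^2$.
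The ideal $tk[t]$ is stable and has no non-zero finite-dimensional stable
subspace, because $D$ raises degrees on it. The argument of \ref{LD} therefore
applies with the $tk[t]$ as additional factors, and shows that no new constants
appear. This completes the proof of Theorem~\ref{main}.

\para \textbf{Two further examples.} We keep the quiver with one loop and drop
the indices. If one only wants a kernel which is not free, the value $Dx=1+y$
can be replaced by any non-zero $h\in A$. Define
  \[
  D_hx=h,\qquad D_hy=yhy,\qquad D_hz=-hyz-zyh.
  \]
The extension of $D_h$ to $L$ kills $s$ and $c$. Its algebra of constants
$B_h\subset A$ thus contains the entries of $N$, but it does not contain $y$.

Suppose that $B_h$ is free, and let $K$ be the kernel of the map
$B_h\oplus B_h\to B_h$, $(u,v)\mapsto-cu+csv$. By \ref{facts}, the image is
free, and $K$ is a free direct summand. It is not zero, since it contains
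$(sc,c)$. Hence $K$ contains a pair $(u,v)$ with $u'u+v'v=1$ for some
$u',v'\in B_h$. The equation $cu=csv$ gives $yu=(1+yx)v$, and putting
$\lambda=u-xv$ we find
  \[
  v=y\lambda,\qquad u=(1+xy)\lambda.
  \]
Then $\lambda$ has a left inverse in $A$, so it is a non-zero scalar, and
$y\in B_h$. This is a contradiction.

For $h=1$ we obtain the quadratic derivation $x\mapsto1$, $y\mapsto y^2$,
$z\mapsto-yz-zy$. It is homogeneous when $x$, $y$, $z$ are given the weights
$1$, $-1$, $0$. Homogeneity with respect to weights of both signs is therefore
not enough to make the constants free.

\para The constants may also be hereditary without being free. Let $D'$ agree
with $D$ on $x$ and $y$, and put $D'z=Dz-(1+y)$. Its extension to $L$ kills $s$
and $c'=y+yzy$. The row $r=\begin{pmatrix}1&-x\end{pmatrix}-za$ satisfies $rb=1$
and $yr=\begin{pmatrix}c'&1-c's\end{pmatrix}$, so
  \[
  E=br=\begin{pmatrix}s\\1\end{pmatrix}\begin{pmatrix}c'&1-c's\end{pmatrix}
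  \]
is an idempotent matrix with entries in $B'=A^{D'}$. Its part of degree one in
$z$ is $-N$.

Since $D$ preserves the degree in $z$ and $D'-D$ lowers it, the component of
highest degree of an element of $B'$ lies in $B$. By Lemma~\ref{basis} and
induction on the degree, the entries of $E$ generate $B'$. Let $U$ be the
algebra generated by the entries of a universal idempotent $2\times2$ matrix
$X$, and name the entries of $-X$ as in \ref{normal}. The relations of $U$
differ from \eqref{rel} by linear terms, so the normal monomials span $U$. Their
images under $X\mapsto E$ have distinct words of $\M$ as their components of
highest degree, and are thus linearly independent. Hence $B'\cong U$.

Idempotent matrices lift modulo ideals of square zero, so every morphism from
$U$ lifts along extensions of square zero. An algebra with this property is
called quasi-free, and is hereditary \cite{CQ}; see also \cite{Bergman2}.
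However, the projective $B'$-module $E\,(B')^{\oplus2}$ is not free. Its
extension to $A$ is $EA^{\oplus2}=bA$, so a basis would consist of one constant
column which generates $bA$. Such a column is a non-zero scalar multiple of $b$,
and this is impossible because $D'y\neq0$. By \ref{facts}, the algebra $B'$ is
not free.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{Berger} R.~Berger, \emph{Dimension de Hochschild des alg\`ebres
gradu\'ees}, C. R. Math. Acad. Sci. Paris \textbf{341} (2005), 597--600.

\bibitem{Bergman1} G.~M.~Bergman, \emph{Centralizers in free associative
algebras}, Trans. Amer. Math. Soc. \textbf{137} (1969), 327--344.

\bibitem{Bergman2} G.~M.~Bergman, \emph{Coproducts and some universal ring
constructions}, Trans. Amer. Math. Soc. \textbf{200} (1974), 33--88.

\bibitem{Cohn} P.~M.~Cohn, \emph{Free rings and their relations}, second
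edition, Academic Press, London, 1985.

\bibitem{CQ} J.~Cuntz and D.~Quillen, \emph{Algebra extensions and
nonsingularity}, J. Amer. Math. Soc. \textbf{8} (1995), 251--289.

\bibitem{DV} H.~Derksen and J.~Vol\v ci\v c, \emph{Invariants of finite groups
acting on (free) skew fields}, arXiv:2512.03223.

\bibitem{DML} V.~Drensky and L.~Makar-Limanov, \emph{Locally nilpotent
derivations of free algebra of rank two}, SIGMA \textbf{15} (2019), 091;
arXiv:1909.13262.

\bibitem{Ferreira} V.~O.~Ferreira, \emph{Constants of derivations on free
associative algebras}, Glasgow Math. J. \textbf{44} (2002), 177--183.

\bibitem{FMP} V.~O.~Ferreira, L.~S.~I.~Murakami and A.~Paques, \emph{A
Hopf--Galois correspondence for free algebras}, J. Algebra \textbf{276} (2004),
407--416.

\bibitem{Jooste} T.~de~W.~Jooste, \emph{Primitive derivations in free
associative algebras}, Math. Z. \textbf{164} (1978), 15--23.

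\bibitem{Kh1} V.~K.~Kharchenko, \emph{Algebras of invariants of free algebras},
Algebra and Logic \textbf{17} (1978), 316--321.

\bibitem{Kh2} V.~K.~Kharchenko, \emph{Constants of derivations of prime rings},
Math. USSR-Izv. \textbf{18} (1982), 381--401.

\bibitem{Lane} D.~R.~Lane, \emph{Free algebras of rank two and their
automorphisms}, Ph.D. thesis, University of London, 1976.

\end{thebibliography}

\end{document}
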